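\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{exa}[lemma]{Example}
\newtheorem*{question}{Question}

\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\PGL}{\mathrm{PGL}}

\title[A Calabi-Yau threefold lifting only modulo $p^2$]{A Calabi-Yau threefold which lifts modulo $p^2$ but not to characteristic zero}
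\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The non-liftable Calabi-Yau threefolds of Hirokado and Schr\"oer already fail to lift modulo $p^2$. This raises the question whether a Calabi-Yau threefold that lifts modulo $p^2$ must lift to characteristic zero. We answer it in the negative for smooth proper algebraic spaces. We determine the deformation rings of small resolutions of twisted fiber products of the elliptic modular surface of level five. In characteristic two, this yields a simply connected Calabi-Yau threefold with $b_3=0$ whose deformation ring is $W(k)/4$. The threefold is not projective, but becomes so after $36$ disjoint rational curves are blown up.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

\subsection{Background and motivation}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $W$ be its ring of Witt vectors. By a {\bf Calabi-Yau threefold} we mean a connected, smooth and proper algebraic space $Y$ of dimension $3$ over $k$ such that
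\[
\omega_Y\cong\mcO_Y,\qquad H^1(Y,\mcO_Y)=H^2(Y,\mcO_Y)=0 .
\]
Algebraic spaces are admitted, as in \cite{CvS} and \cite{CySc}, because a small resolution of a nodal projective threefold need not be a scheme.

Over the complex numbers, deformations of Calabi-Yau threefolds are unobstructed. In mixed characteristic this is false. Hirokado \cite{Hir} found a Calabi-Yau threefold in characteristic $3$ with no lifting to characteristic zero. Further examples were given by Schr\"oer \cite{Schr}, Schoen \cite{Sch2}, Cynk and van Straten \cite{CvS}, and Cynk and Sch\"utt \cite{CySc}.

The first step towards characteristic zero is a lifting over $W/p^2$. It is the only step required by the theory of Deligne and Illusie \cite{DeIl}, and Yobuko \cite{Yob} showed that it can be taken for Calabi-Yau varieties of finite height. Ekedahl \cite{Eke} proved that the threefolds of Hirokado and Schr\"oer fail at this first step. On the other hand, there are unobstructedness theorems in mixed characteristic under additional cohomological hypotheses (cf.\ \cite{ESB}, \cite{BrTa}). One is therefore led to ask whether the first step is the only one that can fail.

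\begin{question}
Does every Calabi-Yau threefold over $k$ which lifts to $W/p^2$ admit a formal lifting to characteristic zero?
\end{question}

For surfaces of general type, the answer is negative by the work of Vakil \cite{Vak}. His construction does not produce varieties with trivial canonical bundle.

\subsection{Objects of study}

Suppose that $p\neq5$. The elliptic modular surface of level $\Gamma_1(5)$ is a rational elliptic surface $\pi:\mcS\to\mbP^1_W$. Its singular fibers lie over
\[
(c_1,c_2,c_3,c_4):=(\infty,0,a,b),
\]
where $a,b\in W$ are the roots of $t^2+11t-1$.

For a permutation $\sigma\in\mathfrak S_4$, let $\mu_\sigma\in\PGL_2(W)$ be the element that sends $c_i$ to $c_{\sigma(i)}$ for $i=1,2,3$. Let $I_\sigma\subseteq W$ be the ideal of the locus on which the sections $\mu_\sigma(c_4)$ and $c_{\sigma(4)}$ agree. We call $\sigma$ {\bf admissible} if $I_\sigma\ne W$. In that case, the fibrations $\pi$ and $\mu_\sigma\circ\pi$ degenerate over the same four points of $\mbP^1_k$. Their fiber product over $\mbP^1_k$ is a nodal threefold, and we denote by $Y_\sigma$ any of its small resolutions.

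\subsection{First result: Deformation rings of twisted fiber products}

Our first result describes all infinitesimal liftings of $Y_\sigma$.

\begin{intthm}[cf.\ Theorem \ref{ThmDef}]\label{ThA}
Let $\sigma$ be admissible, and let $R$ be a local Artinian $W$-algebra with residue field $k$. The Calabi-Yau threefold $Y_\sigma$ lifts to $R$ if and only if $I_\sigma R=0$, and the lifting is then unique up to isomorphism. In other words, the deformation ring of $Y_\sigma$ is $W/I_\sigma$.
\end{intthm}

The proof has three steps. Every lifting of $Y_\sigma$ is shown to resolve a fiber product of two elliptic surfaces. The exceptional curves force the critical values of the two fibrations to agree. Finally, these equalities leave no freedom in either surface.

\subsection{Second result: A lifting modulo $4$ that goes no further}

For the cycle $\sigma=(2\,3\,4)$, the ideal $I_\sigma$ is generated by
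\[
a^2-ab+b^2=124=2^2\cdot31 .
\]
The square factor gives a negative answer to the above question.

\begin{intthm}[cf.\ Theorem \ref{ThmMain}]\label{ThB}
Over every algebraically closed field $k$ of characteristic $2$, there is a simply connected Calabi-Yau threefold $Y$ with $b_3(Y)=0$ whose deformation ring is $W/4$. Thus $Y$ lifts to $W/p^2$, but it has no formal lifting over any ring of characteristic zero, however ramified.
\end{intthm}

Two limitations should be stated. The threefold $Y$ is not projective (cf.\ Proposition \ref{PropTop}), and the example exists only for $p=2$. We do not settle the question for projective Calabi-Yau threefolds, or for odd $p$. A blow-up of $Y$ is a smooth projective threefold of Kodaira dimension zero that lifts over exactly the same rings (cf.\ Corollary \ref{CorProj}).

\subsection{Relations to earlier work and further questions}

Fiber products of rational elliptic surfaces were introduced as a source of Calabi-Yau threefolds by Schoen \cite{Sch1}. The idea of obstructing a lifting by resolving nodes that appear only modulo $p$ is due to Cynk and van Straten \cite{CvS}. They applied it to fiber products of Beauville's surfaces \cite{Bea}, so the construction of $Y_\sigma$ is theirs. We claim no novelty for the non-liftability of $Y_\sigma$ in odd characteristic. The contribution of the present paper is the example in characteristic two, together with a determination of the deformation ring that is valid there. To our knowledge, this is the first Calabi-Yau threefold shown to lift modulo $p^2$ and not to characteristic zero.

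We use three standard devices of deformation theory: Horikawa's criterion for deforming a morphism along with its source \cite{Hor}, Wahl's blowing-down of deformations \cite{Wah}, and Friedman's comparison between a nodal threefold and its small resolution \cite{Fri}. The arguments are recalled where they are needed.

In the appendix, we check that the singular loci of Beauville's surfaces satisfy no accidental congruence modulo the square of an odd prime of good reduction. An example in odd characteristic should therefore be sought elsewhere.

\vspace{5mm}
\section{The elliptic surface of level five}\label{S2}

In this section, we describe the surface $\mcS$ by a pencil on the quintic del Pezzo surface. We then prove a rigidity property of this pencil (cf.\ Proposition \ref{PropRig}).

\subsection{Liftings and critical points}

Throughout, $R$ denotes a local Artinian $W$-algebra with residue field $k$ and maximal ideal $\mfm$. A {\bf lifting} of an algebraic space $Z$ over $k$ is a flat algebraic space $Z_R$ over $R$, together with an identification of its closed fiber with $Z$. Isomorphisms of liftings are required to reduce to the identity. We write $\mcT_Z$ for the tangent sheaf.

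Let $T_R$ be a smooth surface over $R$, and let $f:T_R\to\mbP^1_R$ be a morphism. Suppose that $z\in T_R(k)$ is a nondegenerate critical point of $f\otimes k$, that is, a reduced isolated zero of its differential. By the Jacobian criterion, the zero scheme of $df$ is \'etale over $R$ at $z$. Hence $z$ extends to a unique critical point $z_R\in T_R(R)$. We call $f(z_R)\in\mbP^1(R)$ the {\bf critical value of $f$ at $z$}.

\begin{lemma}\label{LemCost}
Let $T$ be a smooth projective rational surface over $k$ with $H^0(T,\omega_T^{-1})\neq0$. Let $q:Z\to T$ be a morphism from a smooth proper algebraic space such that
\[
H^1(T,\mcT_T)\longrightarrow H^1(Z,q^*\mcT_T)
\]
is surjective. Then, for every lifting $Z_R$ of $Z$, there are a lifting $T_R$ of $T$ and a morphism $Z_R\to T_R$ extending $q$.
\end{lemma}

\begin{proof}
The space $H^2(T,\mcT_T)$ is dual to $H^0(T,\Omega^1_T\otimes\omega_T)$, which embeds into $H^0(T,\Omega_T^1)=0$. So liftings of $T$ are unobstructed.

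We argue by induction on the length of $R$. Choose $0\ne\epsilon\in\mfm$ with $\mfm\epsilon=0$, and suppose that the surface and the morphism have been found over $R/(\epsilon)$. Extend the surface to $R$ arbitrarily. The obstruction to extending the morphism lies in $H^1(Z,q^*\mcT_T)$. If the extension of the surface is altered by a class in $H^1(T,\mcT_T)$, the obstruction changes by the image of that class, up to sign. It can therefore be made zero.
\end{proof}

\subsection{A pencil spanned by two pentagons}

From now on we assume $p\neq5$. Let $\mcV$ be the blow-up of $\mbP^2_W$ along the four sections
\[
A=(1:0:0),\quad B=(0:1:0),\quad C=(0:0:1),\quad D=(1:1:1).
\]
In homogeneous coordinates $(x:y:z)$, the cubics
\[
P:=x(x-z)(y-z),\qquad Q:=yz(x-y)
\]
pass through these sections, so they define sections of $\omega_{\mcV/W}^{-1}$. Write $E_A$ for the exceptional curve over $A$, write $AB$ for the strict transform of the line through $A$ and $B$, and so on. The divisors of $P$ and $Q$ on $\mcV$ are the pentagons
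\[
BC+E_B+BD+E_D+AD,\qquad AB+E_A+AC+E_C+CD .
\]
Each side has anticanonical degree $1$. The two pentagons meet transversally along five disjoint sections, which avoid their vertices.

Let $\mcS\subseteq\mcV\times_W\mbP^1_W$ be the hypersurface $P=tQ$, and let $\pi:\mcS\to\mbP^1_W$ be the projection. Then $\mcS$ is the blow-up of $\mcV$ along these five sections. It is smooth over $W$, the five exceptional curves are sections of $\pi$, and $\pi^*\mcO(1)\cong\omega_{\mcS/W}^{-1}$. We denote the closed fibers of $\mcV$ and $\mcS$ by $V$ and $S$, and we keep the letter $\pi$ after any base change.

\begin{lemma}\label{LemCrit}
Let $a,b\in W$ be the roots of $t^2+11t-1$. The critical scheme of $\pi$ consists of twelve disjoint sections of $\mcS/W$: five over $\infty$, five over $0$, one over $a$, and one over $b$. The points $\infty,0,a,b$ are distinct modulo $p$, and the fibers of $S$ over them have types $I_5,I_5,I_1,I_1$.
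\end{lemma}

\begin{proof}
The fibers over $0$ and $\infty$ are the two pentagons, and $\pi$ is smooth along the five exceptional curves. On the complement of all these curves, we may put $z=1$. The functions $x$, $y$, $x-1$, $y-1$ and $x-y$ are invertible there, and
\[
t=\frac{x(x-1)(y-1)}{y(x-y)} .
\]
The vanishing of the two partial derivatives of $\log t$ reads
\[
(2x-1)(x-y)=x(x-1),\qquad x-y=-y(y-1).
\]
The second equation gives $x=y(2-y)$ and $x-1=-(y-1)^2$. After division by a unit, the first becomes $2x-1=(2-y)(y-1)$, that is,
\[
y^2-y-1=0 .
\]
This equation has discriminant $5$, so it defines two disjoint sections.

On these sections we have $x=y-1=y^{-1}$, $x-1=-y^{-2}$ and $x-y=-1$. Hence $t=y^{-5}=5y-8$. The two values have sum $-11$ and product $-1$, so they are $a$ and $b$. They are units, and so is $(a-b)^2=125$. Finally, the fibers over $a$ and $b$ are connected curves with one node and trivial dualizing sheaf, so they are of type $I_1$.
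\end{proof}

\subsection{Rigidity of the pencil}

In a general lifting of $(S,\pi)$, the five vertices of a pentagon acquire different critical values. If they do not, the lifting is the standard one.

\begin{prop}\label{PropRig}
Let $f:S_R\to\mbP^1_R$ be a lifting of $\pi:S\to\mbP^1_k$. Suppose that the critical values of $f$ at the five critical points over $0$ coincide, and that the same holds over $\infty$. Then there are an isomorphism of liftings $S_R\cong\mcS_R$ and an element $\gamma\in\PGL_2(R)$, congruent to $1$ modulo $\mfm$, such that $f=\gamma\circ\pi$.
\end{prop}

\begin{proof}
After composing $f$ with an element of $\PGL_2(R)$ congruent to $1$, we may assume that the two common critical values are $0$ and $\infty$. Since $H^1(S,\mcO_S)=0$, a line bundle on $S$ has at most one extension to $S_R$. Hence $f^*\mcO(1)\cong\omega^{-1}_{S_R/R}$, and $f=s_0/s_1$ for two anticanonical sections reducing to $P$ and $Q$.

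Let $\beta:S\to V$ be the blow-up. The group scheme $\PGL_3$ acts simply transitively on projective frames, so $H^1(V,\mcT_V)=0$. It follows that $H^1(S,\beta^*\mcT_V)=0$, and that $\mcV_R$ is the only lifting of $V$. By Lemma \ref{LemCost}, $\beta$ extends to $\beta_R:S_R\to\mcV_R$. This is an isomorphism over the complement $\mcV_R^\circ$ of the five base points. As $\mcV_R$ has depth $2$ at these points, $s_0$ and $s_1$ extend to sections of $\omega^{-1}_{\mcV_R/R}$.

We claim that $s_0$ is a unit multiple of $P$. Choose $0\neq\epsilon\in\mfm$ with $\mfm\epsilon=0$. By induction on the length of $R$, we may rescale $s_0$ so that
\[
s_0=P+\epsilon\eta,\qquad\eta\in H^0(V,\omega_V^{-1}).
\]
Let $n$ be a vertex of the pentagon $P=0$ on $V$, and let $n_R$ be the critical point of $f$ extending it. By hypothesis, $s_0$ vanishes to order two along $n_R$. Modulo $\epsilon$, the point $n_R$ is thus a critical point of $P/Q$, and so it agrees with the vertex of the pentagon $P=0$ on $\mcV_R$. Since $P$ vanishes to order two along that vertex and $\epsilon^2=0$, we get $P(n_R)=0$. Therefore $\eta(n)=0$.

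Each side of the pentagon has degree $1$ and contains two vertices. So $\eta$ vanishes on the whole pentagon, and $\eta\in kP$. This proves the claim. In the same way, $s_1$ is a unit multiple of $Q$.

After a further change of coordinate congruent to $1$, we have $f=P/Q$ over $\mcV_R^\circ$. This open set is schematically dense in $S_R$, so $(\beta_R,f):S_R\to\mcV_R\times_R\mbP^1_R$ factors through $\mcS_R$. The resulting morphism of flat $R$-schemes reduces to the identity, and hence is an isomorphism.
\end{proof}

\vspace{5mm}
\section{Deformation rings of twisted fiber products}\label{S3}

The aim of this section is to prove Theorem \ref{ThA}. We fix an admissible permutation $\sigma$ and write $\mu:=\mu_\sigma$.

\subsection{Small resolutions of the fiber product}

We set
\[
\mcX:=\{(s,s')\in\mcS\times_W\mcS\mid\pi(s)=\mu(\pi(s'))\},
\]
with the scheme structure of a fiber product. It is flat over $W$, and its closed fiber $X$ is an anticanonical divisor on $S\times S$. The singular points of $X$ are the pairs $(z,z')$ in which both entries are critical points.

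Let $t$ be a local coordinate on $\mbP^1_W$ at the image of such a pair. By the local structure of nodal curves (cf.\ \cite[2.23]{deJ}), there are \'etale coordinates in which the two fibrations read $t=c+xy$ and $t=c'+uv$. Here $c$ and $c'$ are the two critical values. Thus $\mcX$ has the \'etale local equation
\begin{equation}\label{EqNode}
xy-uv=c'-c,\qquad\text{where } c'-c\in I_\sigma .
\end{equation}
In particular, all singular points of $X$ are nodes.

The blow-up of $\{xy=uv\}$ along either of the ideals $(x,u)$ and $(x,v)$ is the total space of $\mcO_{\mbP^1}(-1)^{\oplus2}$, and it is an isomorphism away from the origin. We choose one of the two at each node, and glue these local resolutions to the smooth locus of $X$ in the \'etale topology.

\begin{defi}
We denote the resulting smooth proper algebraic space by $Y=Y_\sigma$, and the projection by $\rho:Y\to X$. The fibers of $\rho$ over the nodes are called the {\bf exceptional curves}.
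\end{defi}

\begin{lemma}\label{LemBasic}
The following assertions hold.
\begin{itemize}
\item[(i)] We have $\rho_*\mcO_Y=\mcO_X$ and $\rho_*\mcT_Y=\mcT_X$. The higher direct images of $\mcO_Y$ and $\mcT_Y$ vanish.
\item[(ii)] $Y$ is a Calabi-Yau threefold.
\item[(iii)] If $I_\sigma R=0$, then $Y$ lifts to $R$.
\end{itemize}
\end{lemma}

\begin{proof}
The two equalities in (i) hold because $X$ is normal and the exceptional curves have codimension two in $Y$. The vanishing can be checked on the total space of $\mcO_{\mbP^1}(-1)^{\oplus2}$. Its structure sheaf pushes forward to a sum of line bundles $\mcO_{\mbP^1}(n)$ with $n\geq0$. Its tangent sheaf is an extension of the pull-back of $\mcO_{\mbP^1}(2)$ by that of $\mcO_{\mbP^1}(-1)^{\oplus2}$. Since $H^1(\mbP^1,\mcO(n))=0$ for $n\ge-1$, assertion (i) follows.

By adjunction $\omega_X$ is trivial, and hence so is $\omega_Y$. Consider the sequence
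\begin{equation}\label{EqSeq}
0\to\omega_S\boxtimes\omega_S\to\mcO_{S\times S}\to\mcO_X\to0 .
\end{equation}
The first term has cohomology only in degree $4$, and the second only in degree $0$. Together with (i), this proves (ii).

If $I_\sigma R=0$, then \eqref{EqNode} becomes $xy=uv$ over $R$. The same local blow-ups then glue to a smooth lifting of $Y$, which proves (iii).
\end{proof}

\subsection{Liftings as fiber products}

We now start from an arbitrary lifting $Y_R$ of $Y$.

\begin{lemma}\label{LemFib}
There are liftings $f:S_R\to\mbP^1_R$ and $f':S'_R\to\mbP^1_R$ of $(S,\pi)$ and $(S,\mu\circ\pi)$, and a morphism
\[
g:Y_R\longrightarrow X_R:=S_R\times_{\mbP^1_R}S'_R
\]
extending $\rho$, such that $g_*\mcO_{Y_R}=\mcO_{X_R}$.
\end{lemma}

\begin{proof}
First, we lift the two surfaces. Let $q:Y\to S$ be the first projection, and tensor \eqref{EqSeq} with the pull-back of $\mcT_S$ from the first factor. By Lemma \ref{LemBasic}, (i), the cokernel of $H^1(S,\mcT_S)\to H^1(Y,q^*\mcT_S)$ embeds into
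\[
H^2\bigl(S\times S,(\mcT_S\otimes\omega_S)\boxtimes\omega_S\bigr)
\cong H^0(S,\Omega^1_S)\otimes H^2(S,\omega_S)=0 .
\]
The second projection is treated in the same way. Lemma \ref{LemCost} now gives liftings $S_R$, $S'_R$ and a morphism $g:Y_R\to S_R\times_RS'_R$.

Next, we identify the image of $g$. Since $R^1\rho_*\mcO_Y=0$, induction on the length shows that $R^1g_*(\mcO_{Y_R}\otimes_RM)=0$ for every finite $R$-module $M$. So the functor $M\mapsto g_*(\mcO_{Y_R}\otimes_RM)$ is exact. It follows that $g_*\mcO_{Y_R}$ is flat over $R$ and reduces to $\mcO_X$. By Nakayama's lemma, it is a quotient of the structure sheaf of $S_R\times_RS_R'$. It therefore defines a relative Cartier divisor $X_R$ lifting $X$. As $H^1(S\times S,\mcO)=0$, this divisor is cut out by a section
\[
\Phi\in H^0\bigl(S_R\times_RS'_R,\ \omega^{-1}_{S_R/R}\boxtimes\omega^{-1}_{S'_R/R}\bigr).
\]

Finally, we recover the fibrations from $\Phi$. Modulo $\mfm$, we have $\Phi=s_0\otimes s_1'-s_1\otimes s_0'$, where $(s_0,s_1)$ and $(s_0',s_1')$ are bases of $H^0(S,\omega_S^{-1})$ defining $\pi$ and $\mu\circ\pi$. Choose two $R$-points of $S'_R$ whose reductions lie in different fibers, and restrict $\Phi$ to the corresponding copies of $S_R$. This gives two elements of
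\[
H:=H^0(S_R,\omega^{-1}_{S_R/R})
\]
which reduce to a basis of $H^0(S,\omega_S^{-1})$. By the theorem on cohomology and base change, $H$ is free of rank two. The same holds for the analogous module $H'$ of $S'_R$.

By flat base change, $\Phi$ lies in $H\otimes_RH'$. Lift $(s_0,s_1)$ to a basis $(\widetilde s_0,\widetilde s_1)$ of $H$, and write $\Phi=\widetilde s_0\otimes\widetilde s_1^{\,\prime}-\widetilde s_1\otimes\widetilde s_0^{\,\prime}$. The morphisms $f:=(\widetilde s_0:\widetilde s_1)$ and $f':=(\widetilde s_0^{\,\prime}:\widetilde s_1^{\,\prime})$ have the required properties.
\end{proof}

\begin{lemma}\label{LemVal}
In the situation of Lemma \ref{LemFib}, let $(z,z')$ be a node of $X$. Then the critical value of $f$ at $z$ equals the critical value of $f'$ at $z'$.
\end{lemma}

\begin{proof}
Let $L\subseteq Y$ be the exceptional curve over $(z,z')$. Its normal bundle $\mcO(-1)^{\oplus2}$ has no cohomology, so $L$ extends to a flat closed subspace $L_R\cong\mbP^1_R$ of $Y_R$. The image of $L_R$ lies in an affine open subset of $S_R\times_RS'_R$. Hence $g|_{L_R}$ factors through an $R$-point $w$.

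Let $\mcJ$ be the ideal of $w$ in $S_R\times_RS'_R$, and let $\mcI$ be the ideal of $L_R$ in $Y_R$. Pulling back along $g$ gives a map
\begin{equation}\label{EqCon}
\mcJ/\mcJ^2\longrightarrow H^0(L_R,\mcI/\mcI^2).
\end{equation}
Both sides are free $R$-modules of rank $4$ whose formation commutes with reduction. Modulo $\mfm$, the coordinates $x,y,u,v$ of \eqref{EqNode} map to a basis of $H^0(\mbP^1,\mcO(1)^{\oplus2})$. Thus \eqref{EqCon} is an isomorphism.

Choose a local coordinate $t$ on $\mbP^1_R$, and consider the function $F:=t\circ f-t\circ f'$ near $w$. Its pull-back to $Y_R$ is zero. Restricting to $L_R$ shows that $F\in\mcJ$, and then \eqref{EqCon} shows that $F\in\mcJ^2$. This says that $w=(z_R,z'_R)$ and $f(z_R)=f'(z'_R)$.
\end{proof}

\subsection{Determination of the deformation ring}

These two lemmas and Proposition \ref{PropRig} yield the first main result.

\begin{thm}\label{ThmDef}
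The threefold $Y_\sigma$ lifts to $R$ if and only if $I_\sigma R=0$. Moreover, $H^1(Y_\sigma,\mcT_{Y_\sigma})=0$. Consequently, its functor of liftings is pro-represented by $W/I_\sigma$.
\end{thm}

\begin{proof}
The ``if'' part is Lemma \ref{LemBasic}, (iii). Conversely, let $Y_R$ be a lifting, and take $f$ and $f'$ as in Lemma \ref{LemFib}.

Since $\sigma$ is admissible, both $\pi$ and $\mu\circ\pi$ have critical points over each of the four points $c_i\bmod p$. Every pair of such critical points, one from each fibration, is a node of $X$. By Lemma \ref{LemVal}, all the critical values of $f$ and $f'$ lying over a given point $c_i\bmod p$ coincide. Hence Proposition \ref{PropRig} applies to $f$ and to $\mu^{-1}\circ f'$. We may therefore assume
\[
S_R=S'_R=\mcS_R,\qquad f=\gamma\circ\pi,\qquad f'=\mu\circ\gamma'\circ\pi,
\]
where $\gamma,\gamma'\in\PGL_2(R)$ are congruent to $1$. The equality of critical values now reads
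\[
(\gamma^{-1}\mu\gamma')(c_i)=c_{\sigma(i)}\quad\text{in }\mbP^1(R)\qquad(i=1,2,3,4).
\]
The cases $i=1,2,3$ give $\gamma^{-1}\mu\gamma'=\mu$. The case $i=4$ then gives $I_\sigma R=0$. We also see that $X_R\cong\mcX_R$ as liftings of $X$.

For the second assertion, take $\xi\in H^1(Y,\mcT_Y)$, and let $Y_R$ be the corresponding lifting over $R=k[\epsilon]/(\epsilon^2)$. By Lemma \ref{LemBasic}, (i), we have $H^1(Y,\mcT_Y)=H^1(X,\mcT_X)$. Represent $\xi$ by a \v{C}ech cocycle of derivations on an affine open cover of $X$. The sheaf of rings $g_*\mcO_{Y_R}$ is then obtained from $\mcO_X\otimes_kR$ by regluing with this cocycle. We have just shown that this lifting of $X$ is isomorphic to $\mcX_R=X\otimes_kR$. So the cocycle is a coboundary, and $\xi=0$.

The vanishing of $H^1(Y,\mcT_Y)$ implies that $Y$ has at most one lifting over each $R$. This gives the last assertion.
\end{proof}

\begin{exa}\label{Exa124}
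Let $\sigma=(2\,3\,4)$. Then $\mu$ fixes $\infty$, sends $0$ to $a$, and sends $a$ to $b$, so that
\[
\mu(t)=a+\frac{b-a}{a}\,t .
\]
Since $a+b=-11$ and $ab=-1$, we find
\[
\mu(c_4)-c_{\sigma(4)}=\mu(b)=\frac{(a+b)^2-3ab}{a}=\frac{124}{a}.
\]
Thus $I_\sigma=124\,W$. The deformation ring is $k$ for $p=31$, and it is $W/4$ for $p=2$.
\end{exa}

\begin{exa}
Let $\sigma=(3\,4)$. Then $\mu(t)=bt/a$, and $\mu(b)-a=-11(b-a)/a$. So $\sigma$ is admissible only for $p=11$. The corresponding threefold lifts to no ring $R$ in which $11\ne0$.
\end{exa}

\vspace{5mm}
\section{The threefold in characteristic two}\label{S4}

In this section, we take $p=2$ and $\sigma=(2\,3\,4)$, and complete the proof of Theorem \ref{ThB}. We use the symbols $a$ and $b$ also for their reductions in $k$.

\subsection{Topological invariants}

The singular fibers of $X\to\mbP^1_k$ are as follows.
\[
\begin{array}{c|cccc}
\text{point}&\infty&0&a&b\\ \hline
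\text{fiber}&I_5\times I_5&I_5\times I_1&I_1\times I_5&I_1\times I_1\\
\text{number of nodes}&25&5&5&1
\end{array}
\]
Let $\widetilde Y$ be the blow-up of $Y$ along its $36$ exceptional curves. It is also the blow-up of $X$ at the nodes, so it is smooth and projective.

Set $U:=\mbP^1_k\setminus\{\infty,0,a,b\}$. Let $\mcH$ and $\mcH'$ be the lisse $\mbQ_3$-sheaves on $U$ given by the rational Tate modules of the two elliptic fibrations. These objects, and $\widetilde Y$, are defined over a finite field.

\begin{lemma}\label{LemIso}
The sheaves $\mcH$ and $\mcH'$ are irreducible and non-isomorphic.
\end{lemma}

\begin{proof}
Both are semisimple by \cite[3.4.1]{Del}, have rank two, and have a nontrivial unipotent local monodromy. So they are irreducible.

At a fiber of type $I_n$, the Tate uniformization gives a surjection $\lambda$ from the rational Tate module onto $\mbQ_3$. For an element $\tau$ of the inertia group, the Weil pairing $e$ satisfies
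\[
e(\tau v-v,v)=\pm\,n\,\lambda(v)^2\,t_3(\tau).
\]
Here $t_3$ is the $3$-adic tame character, and the sign depends only on conventions. An isomorphism $\mcH\cong\mcH'$ would multiply $e$ by a constant. The ratios $n/n'$ at the four fibers $I_n\times I_{n'}$ would then agree modulo squares in $\mbQ_3^\times$. But this ratio is $1$ at $\infty$ and $5$ at $0$, and $5$ is not a square in $\mbQ_3$.
\end{proof}

\begin{prop}\label{PropTop}
The threefold $Y$ is simply connected, satisfies $b_3(Y)=0$, and is not projective.
\end{prop}

\begin{proof}
First, we consider the fundamental group. The morphism $X\to\mbP^1_k$ is proper and flat, with connected and reduced geometric fibers. By \cite[Exp.\ X, 1.4]{SGA}, the group $\pi_1(X)$ is a quotient of the fundamental group of a smooth fiber $E\times E'$. The latter is generated by the groups of $E\times\{0\}$ and $\{0\}\times E'$. By means of the zero sections, each of these curves lies in a copy of the simply connected surface $S$ inside $X$. Hence $\pi_1(X)=1$. A finite \'etale cover of $Y$ is trivial along every exceptional curve, so it descends to $X$ by proper base change. Thus $\pi_1(Y)=1$.

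Next, we compute $b_3(Y)=b_3(\widetilde Y)$, using $\mbQ_3$-coefficients. Let $Z\subseteq\widetilde Y$ be the union of the four singular fibers. The group $H^3(\widetilde Y)$ is pure of weight $3$, so it suffices to show that $H^3(Z)$ and $H^3_c(\widetilde Y\setminus Z)$ have weights $\leq2$.

All components of $Z$ are rational surfaces. Choose a smooth dense open subset $Z^\circ$ of $Z_{\mathrm{red}}$, and a smooth projective compactification $Z'$ of $Z^\circ$. Since $H^3(Z')=0$, there are surjections
\[
H^2(Z'\setminus Z^\circ)\twoheadrightarrow H^3_c(Z^\circ)\twoheadrightarrow H^3(Z).
\]
This settles the case of $H^3(Z)$.

Let $\mcR^i$ be the $i$-th direct image of $\mbQ_3$ under the abelian scheme $\widetilde Y\setminus Z\to U$, and let $j:U\to\mbP^1_k$ be the inclusion. Up to Tate twists, we have $\mcR^1=\mcH\oplus\mcH'$ and $\mcR^2=\mbQ_3^{\oplus2}\oplus(\mcH\otimes\mcH')$. Both $H^0_c(U,\mcR^3)$ and $H^2_c(U,\mcR^1)$ vanish, so only $H^1_c(U,\mcR^2)$ contributes to $H^3_c(\widetilde Y\setminus Z)$.

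The sheaf $\mcH\otimes\mcH'$ is tame, and its inertia invariants have dimension $2$ at each of the four points. Therefore
\[
\chi\bigl(\mbP^1_k,j_*(\mcH\otimes\mcH')\bigr)=4\cdot(2-4)+4\cdot2=0 .
\]
The groups $H^0$ and $H^2$ of this sheaf vanish by Lemma \ref{LemIso}, so $H^1$ vanishes too. Hence $H^1(\mbP^1_k,j_*\mcR^2)=0$, and $H^1_c(U,\mcR^2)$ is a quotient of the sum of the four boundary stalks of $j_*\mcR^2$. These have weights $\le2$ by \cite[1.8.1]{Del}. Thus $b_3(Y)=0$.

Finally, let $\mathcal L$ be a line bundle on $Y$. By Lemma \ref{LemIso}, the generic fibers of the two elliptic fibrations are not isogenous. So $\mathcal L$ is a tensor product of line bundles pulled back from the two copies of $S$, twisted by a divisor supported in fibers of $Y\to\mbP^1_k$. The fiber over $b$ is irreducible, and both projections contract the exceptional curve in it. Hence $\mathcal L$ has degree zero on that curve, and cannot be ample.
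\end{proof}

\subsection{Liftings of the threefold and of its projective model}

We can now state the second main result.

\begin{thm}\label{ThmMain}
The space $Y$ is a simply connected Calabi-Yau threefold with $b_3(Y)=0$, and its deformation ring is $W/4$. In particular, it lifts to $W/4$. It has no formal lifting over a complete Noetherian local ring with residue field $k$ in which $4\neq0$.
\end{thm}

\begin{proof}
The first two assertions follow from Lemma \ref{LemBasic}, Theorem \ref{ThmDef}, Example \ref{Exa124} and Proposition \ref{PropTop}. If $Y$ has a formal lifting over such a ring, then $4$ vanishes modulo every power of the maximal ideal. By Krull's intersection theorem, this contradicts $4\ne0$.
\end{proof}

\begin{cor}\label{CorProj}
The smooth projective threefold $\widetilde Y$ is simply connected and has Kodaira dimension zero. It lifts to $R$ if and only if $4=0$ in $R$.
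\end{cor}

\begin{proof}
The first assertion holds because $\widetilde Y$ is a blow-up of $Y$ along smooth curves. If $4=0$ in $R$, we blow up $Y_R$ along the curves $L_R$ from the proof of Lemma \ref{LemVal}. Conversely, the higher direct images of $\mcO_{\widetilde Y}$ on $Y$ vanish. As in the proof of Lemma \ref{LemFib}, the structure sheaf of a lifting of $\widetilde Y$ therefore pushes forward to the structure sheaf of a lifting of $Y$. By Theorem \ref{ThmMain}, we get $4=0$ in $R$.
\end{proof}

\vspace{5mm}
\section{Appendix: Cross-ratios of Beauville's surfaces}\label{S5}

Here we show that the square factor in Example \ref{Exa124} is exceptional. Beauville \cite{Bea} lists six semistable rational elliptic surfaces with four singular fibers. The cross-ratios of their singular loci, taken in all possible orders, form the following four sets.
\[
\begin{array}{c|l|c}
\text{level}&\text{cross-ratios}&\text{excluded primes}\\ \hline
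3,\ 9&\zeta^{\pm1},\ \text{where }\zeta^2-\zeta+1=0&3\\
4,\ 8&-1,\ 2^{\pm1}&2\\
6&9^{\pm1},\ (-8)^{\pm1},\ (9/8)^{\pm1}&2,\ 3\\
5&\nu^{\pm1},\ (1-\nu)^{\pm1},\ (1-\nu^{-1})^{\pm1},\ \text{where }\nu=b/a&5
\end{array}
\]

\begin{prop}
Let $\lambda\neq\lambda'$ be elements of $W$ taken from rows of this table in which $p$ is not excluded. Suppose that $\lambda\equiv\lambda'\pmod{p^2}$. Then $p=2$, at least one of the two elements has level $5$, and $\lambda\not\equiv\lambda'\pmod 8$.
\end{prop}

\begin{proof}
The substitutions $x\mapsto1/x$ and $x\mapsto1-x$, applied to both elements, preserve the valuation of $\lambda-\lambda'$. So we may choose $\lambda$ freely within its row.

First, suppose that neither element has level $5$. If neither has level $6$, then $\lambda-\lambda'$ divides $3$. Otherwise $p\geq5$, and we may take $\lambda=9$. Up to units, the difference then divides one of $5$, $7$, $17$ and $73$. None of these is divisible by $p^2$.

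It remains to consider $\lambda=\nu$. This is a root of $h(x):=x^2+123x+1$, so $\nu-\lambda'$ divides $h(\lambda')$. We have $h(1/x)=h(x)/x^2$ and
\[
h(2)=251,\quad h(9)=29\cdot41,\quad h(-8)=-919,\quad h(9/8)=9001/64,
\]
where $251$, $919$ and $9001$ are prime. The equation $h(\nu)=0$ also gives
\[
(\nu+1)^2=-11^2\nu,\qquad(\nu-1)^2=-5^3\nu,\qquad(\nu-2)(1-2\nu)=251\nu .
\]
These identities rule out the levels $4$, $6$ and $8$ for $\lambda'$, as well as the values $\nu^{-1}$, $1-\nu$ and $\nu/(\nu-1)$.

For $\lambda'=(1-\nu)^{-1}$ or $1-\nu^{-1}$, the difference is a unit multiple of $\nu^2-\nu+1=-124\nu$. For $\lambda'=\zeta^{\pm1}$, it divides $h(\zeta^{\pm1})=124\zeta^{\pm1}$. Since $124=2^2\cdot31$, the assertion follows.
\end{proof}

\begin{thebibliography}{CySc}

\bibitem[Bea]{Bea} A. Beauville, Les familles stables de courbes elliptiques sur $\mathbf P^1$ admettant quatre fibres singuli\`eres, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 294} (1982), 657--660.

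\bibitem[BrTa]{BrTa} L. Brantner and L. Taelman, Deformations and lifts of Calabi-Yau varieties in characteristic $p$, arXiv:2407.09256.

\bibitem[CySc]{CySc} S. Cynk and M. Sch\"utt, Non-liftable Calabi-Yau spaces, \emph{Ark. Mat.} {\bf 50} (2012), 23--40.

\bibitem[CvS]{CvS} S. Cynk and D. van Straten, Small resolutions and non-liftable Calabi-Yau threefolds, \emph{Manuscripta Math.} {\bf 130} (2009), 233--249.

\bibitem[Del]{Del} P. Deligne, La conjecture de Weil. II, \emph{Publ. Math. IH\'ES} {\bf 52} (1980), 137--252.

\bibitem[DeIl]{DeIl} P. Deligne and L. Illusie, Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham, \emph{Invent. Math.} {\bf 89} (1987), 247--270.

\bibitem[Eke]{Eke} T. Ekedahl, On non-liftable Calabi-Yau threefolds, arXiv:math/0306435.

\bibitem[ESB]{ESB} T. Ekedahl and N. I. Shepherd-Barron, Tangent lifting of deformations in mixed characteristic, \emph{J. Algebra} {\bf 291} (2005), 108--128.

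\bibitem[Fri]{Fri} R. Friedman, Simultaneous resolution of threefold double points, \emph{Math. Ann.} {\bf 274} (1986), 671--689.

\bibitem[SGA1]{SGA} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. {\bf 224}, Springer, 1971.

\bibitem[Hir]{Hir} M. Hirokado, A non-liftable Calabi-Yau threefold in characteristic $3$, \emph{Tohoku Math. J.} {\bf 51} (1999), 479--487.

\bibitem[Hor]{Hor} E. Horikawa, On deformations of holomorphic maps. III, \emph{Math. Ann.} {\bf 222} (1976), 275--282.

\bibitem[deJ]{deJ} A. J. de Jong, Smoothness, semi-stability and alterations, \emph{Publ. Math. IH\'ES} {\bf 83} (1996), 51--93.

\bibitem[Sch1]{Sch1} C. Schoen, On fiber products of rational elliptic surfaces with section, \emph{Math. Z.} {\bf 197} (1988), 177--199.

\bibitem[Sch2]{Sch2} C. Schoen, Desingularized fiber products of semi-stable elliptic surfaces with vanishing third Betti number, \emph{Compos. Math.} {\bf 145} (2009), 89--111.

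\bibitem[Schr]{Schr} S. Schr\"oer, Some Calabi-Yau threefolds with obstructed deformations over the Witt vectors, \emph{Compos. Math.} {\bf 140} (2004), 1579--1592.

\bibitem[Vak]{Vak} R. Vakil, Murphy's law in algebraic geometry: badly-behaved deformation spaces, \emph{Invent. Math.} {\bf 164} (2006), 569--590.

\bibitem[Wah]{Wah} J. Wahl, Equisingular deformations of normal surface singularities. I, \emph{Ann. of Math.} {\bf 104} (1976), 325--356.

\bibitem[Yob]{Yob} F. Yobuko, Quasi-Frobenius splitting and lifting of Calabi-Yau varieties in characteristic $p$, \emph{Math. Z.} {\bf 292} (2019), 307--316.

\end{thebibliography}

\end{document}
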